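# Distributed Algorithms Made Secure at Optimal Overhead

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parter and Yogev showed that on a 2-vertex connected network of diameter $D$ and maximum degree $\Delta$, every natural CONGEST algorithm can be made perfectly private against a semi-honest node. Their compiler spends $\widetilde O(D\cdot\mathrm{poly}(\Delta))$ rounds on each simulated round.

We determine the worst-case overhead per round up to polylogarithmic factors. It is $\widetilde\Theta(D\Delta+t)$, where $t$ is the size of the circuit that a node evaluates in one round. In the upper bound, the polynomial that multiplied the diameter becomes linear, and local computation is charged only additively. The lower bound holds against arbitrary protocols and for every number of rounds.

We also show that on 3-vertex connected networks the diameter is paid only once: $r$ rounds can be simulated in $\widetilde O(D+rt)$ rounds. This follows from a new graph theoretic result. In such networks, the neighbors of every node can be linked by short paths that avoid the node, with polylogarithmic congestion in total.

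## 1 Introduction

A distributed graph algorithm solves a problem by letting the $n$ nodes of a network talk to their neighbors. In the CONGEST model [Pel00] they do so in synchronous rounds, with $O(\log n)$ bits per edge in each round. The messages usually tell a node much more than its own output. For example, a node that helps to sum private values along a tree learns the sum of its subtree.

Parter and Yogev [PY19a] showed how to remove this leakage on any 2-vertex connected graph. Their compiler applies to *natural* algorithms, in which a node keeps $\widetilde O(\Delta)$ bits of state and computes in polynomial time. It turns $r$ rounds into $\widetilde O(rD\cdot\mathrm{poly}(\Delta))$ rounds. The polynomial depends on the algorithm: for local circuits of size $t$, the stated bound is $\widetilde O(rDt\cdot\mathrm{poly}(\Delta))$. In [PY19c] they replaced $D$ by $\mathrm{OPT}(G)$, the largest distance in $G-v$ between two neighbors of a node $v$. The factor $\mathrm{poly}(\Delta)$ remained.

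To our knowledge, the known lower bounds in this setting are distance arguments. They show that $\Omega(D)$ rounds may be needed, but do not rule out paying this cost only once. This leaves the basic question open:

> *How many rounds does privacy cost, per round of the original algorithm?*

**The Security Notion.** We use the setting of [PY19a]. The adversary is a single, computationally unbounded node that follows the protocol. It must learn nothing beyond its own input and output, and the outputs must have exactly the original distribution. The topology is public, and structures that depend only on it are prepared in advance. No correlated randomness is given, and all key exchanges are counted in our bounds.

### 1.1 Our Results

We use two parameters of an algorithm. Its *work* $t$ is the size of the circuit that a node evaluates in one round, with the convention $t\ge\Delta$. Its *I/O length* is the least $\ell\geq 1$ such that the input and the output of every node $v$ have at most $\ell\deg(v)$ bits each.

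**Theorem 1 (Secure Simulation).** *On a 2-vertex connected graph, every natural $r$-round algorithm with work $t$ and I/O length $\ell$ can be simulated with perfect privacy in*
$$\widetilde O\big(r\,(D\Delta+t)+\ell D\Delta\big)$$
*rounds. The same holds with $\mathrm{OPT}(G)$ in place of $D$.*

The last term is paid once, and it is at most $\widetilde O(D\Delta^2)$ for every natural algorithm. It is absorbed by the first term whenever $\ell=\widetilde O(r)$. This covers the standard graph problems, where $\ell=\widetilde O(1)$, and all natural algorithms with $r\ge\Delta$. The overhead $D\Delta+t$ is optimal.

**Theorem 2 (Lower Bound).** *For all integers $k,q\ge2$, $r\ge1$ and $t\ge q$, there is a 2-vertex connected graph with $n=\Theta(kqr)$, $\Delta=2q$ and $D=\Theta(k+\log r)$ on which the following holds. Some $O(r)$-round algorithm with work $\widetilde O(t)$ and I/O length $O(\log n)$ requires*
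$$\widetilde\Omega\big(r\,(D\Delta+t)\big)$$
*rounds in every perfectly private simulation. The algorithm is natural whenever $t\le\mathrm{poly}(\Delta)$.*

The term $rD\Delta$ is forced by a deterministic algorithm that only forwards messages. The term $rt$ is forced by the need to reproduce very small probabilities exactly. In particular, no fixed polynomial in $\Delta$ can serve for all natural algorithms.

One more unit of connectivity separates $D$ from $r$.

**Theorem 3 (3-Connected Networks).** *On a 3-vertex connected graph, every $r$-round algorithm with work $t$ can be simulated with perfect privacy in $\widetilde O(D+rt)$ rounds.*

Both terms are necessary (Remark 2). Theorem 3 rests on *private links*: for every node $v$, a chain of paths that connects the neighbors of $v$ and avoids $v$ (Definition 2).

**Theorem 4 (Private Links).** *Every 3-vertex connected graph has private links of length $O(D\log n)$ and congestion $O(\log^3n)$.*

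**What Remains Open.** We do not know whether the term $\ell D\Delta$ is needed. Lemma 5 gives the alternative bound $\widetilde O(rDt)$, so the question arises only when $\ell\gg r$ and $t\gg\Delta$. The compiler of Theorem 1 uses the unbounded local computation that the model allows. We also do not optimize the preprocessing. If the topology is not known in advance, it can be collected once in $O(|E|)$ rounds.

### 1.2 Applications to Known Algorithms

The standard randomized algorithms for MIS, maximal matching and $(\Delta+1)$-coloring run for $O(\log n)$ rounds and have work $\widetilde O(\Delta)$. Their private versions now take $\widetilde O(D\Delta)$ rounds on 2-vertex connected graphs, and $\widetilde O(D+\Delta)$ rounds on 3-vertex connected graphs.

On a 3-vertex connected graph of polylogarithmic degree, every natural algorithm can be made private in $\widetilde O(r+D)$ rounds. For global problems, where $r\ge D$, privacy then costs only a polylogarithmic factor.

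### 1.3 Related Work

**Secure Compilers.** The compilers of [PY19a, PY19c] combine private neighborhood trees with private simultaneous messages (PSM) protocols. We use these trees, and the cycle covers of [PY19b], as black boxes. Parter [Par23] handles coalitions on graphs of higher connectivity, with an overhead governed by the shortcut quality, which is at least $D$. Eavesdroppers on edges are studied in [HPY23]. Dufoulon et al. [DGN+26] give a computationally private MIS algorithm in the LOCAL model that also hides the topology, and they survey further work.

**Evaluating Arbitrary Functions.** Beaver, Feigenbaum, Kilian and Rogaway [BF90, BFKR90] showed that sufficiently many parties can privately evaluate any function, with communication independent of its circuit size. Their use of multilinear extensions is an essential ingredient of Theorem 1. Ball, Podolskii and Prior [BPP26] recently gave PSM protocols of quasipolynomial size for all functions. Our bounds need a cost per edge that is nearly linear in the input length.

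**Lower Bounds.** Entropy arguments have been used to bound the communication of secure computation on complete networks, e.g., in [DPP14, DLN19]. Our argument charges the privacy requirements of many different nodes to a single edge.

## 2 Our Approach

### 2.1 From Privacy to Routing

We store each secret bit on an *edge*, shared between its endpoints. Moving a bit from an edge $va$ to an edge $va'$ needs a key that is known to $a$ and $a'$ but not to $v$. Keys do not depend on the inputs, so all of them can be sent in advance. The length of the key paths is therefore paid once, and only their congestion multiplies the running time. This reduces Theorem 3 to Theorem 4.

### 2.2 Separating Computation from the Diameter

On 2-vertex connected graphs the congestion can be $\Omega(D)$. We can then afford only $\widetilde O(\Delta)$ secret operations per edge in each round, while a circuit may have many more gates. We distinguish two kinds of nodes.

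A node on a short cycle gets cheap keys from that cycle, and evaluates its circuit there gate by gate. The remaining nodes touch only a sparse set of edges. We serve them by committees of $\widetilde O(\Delta)$ nodes, which evaluate a whole function at once by the method of [BF90, BFKR90]. Handing a state to a committee is expensive, so we do it only once in every $\widetilde\Theta(\Delta/\deg(v))$ rounds. In between, the committee receives only the new messages.

A node may toss many more coins than its committee can receive. We replace these coins by a short, non-uniform seed that gives exactly the same behavior. The seed is sampled on a cycle, using the fact that no single node can tell whether all the nodes of the cycle picked the same bit.

## 3 Preliminaries

The graph $G=(V,E)$ is simple and 2-vertex connected, and $\Gamma(v)$ is the set of neighbors of $v$. Logarithms are base 2, and $\widetilde O,\widetilde\Omega$ hide factors polylogarithmic in $n$.

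### 3.1 Distributed Algorithms

A message has $b=\Theta(\log n)$ bits. A node $v$ has a state of $S$ bits, which initially holds its input $x_v$ and public constants. In each round, $v$ applies a public Boolean circuit to its state, its incoming messages and fresh fair coins. The circuit returns the new state and the outgoing messages. The output $y_v$ is a fixed part of the last state.

The work $t$ bounds the size of these circuits, counting their input and output wires. In particular, a node tosses at most $t$ coins per round. By padding we assume $t\ge S\ge b\Delta$. The algorithm is *natural* if $S=\widetilde O(\Delta)$ and $t\le\mathrm{poly}(\Delta,\log n)$.

The *view* of a node consists of its input, its coins and its messages.

**Definition 1 (Perfect Privacy).** An algorithm $\mathcal A'$ simulates $\mathcal A$ on $G$ with perfect privacy if every node $v$ has a randomized simulator $\mathrm{Sim}_v$ such that, for every input vector $X$,
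$$\big(\mathrm{View}_v,\;Y'\big)\equiv\big(\mathrm{Sim}_v(x_v,y_v),\;Y\big).$$
Here $Y=(y_u)_{u\in V}$ and $Y'$ are the output vectors of $\mathcal A$ and $\mathcal A'$ on $X$, and $\equiv$ is equality of distributions.

This is the standard definition [Can00, AL17]. It implies the one in [PY19a], which compares the views and the outputs separately. The two coincide for deterministic algorithms. Remark 1 treats the weaker definition for our randomized lower bound.

### 3.2 Tools

**Fact 1 ([PY19a, PY19c]).** There are trees $T(v)\subseteq G-v$ with $\Gamma(v)\subseteq V(T(v))$, each of diameter $\widetilde O(D\Delta)$, such that every edge lies in $\widetilde O(D)$ trees. There are also such trees with both parameters $\widetilde O(\mathrm{OPT}(G))$.

**Fact 2 ([PY19b]).** There is a family of cycles of length $\widetilde O(D)$ that covers every edge at least once and at most $\widetilde O(1)$ times. If every edge lies on a cycle of length at most $L$, the lengths can be made $\widetilde O(L)$. In particular, one can take $L=\mathrm{OPT}(G)+2$.

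**Fact 3 ([LMR94]).** Packets with prescribed simple paths of length at most $d$, at most $c$ of which use any edge, can be scheduled in $O(c+d)$ steps.

**Fact 4 ([BGW88, AL17, Can00]).** Three parties with private channels can evaluate a randomized Boolean circuit of constant size, with perfect privacy against one semi-honest party, using $O(1)$ bits of communication. Perfect privacy is preserved when sequential calls to ideal functionalities are replaced by perfectly private protocols.

**Fact 5 (Ball Growing [Awe85]).** For $0<\varepsilon<1$, a multigraph with $m$ edges has a set of at most $\varepsilon m$ edges whose removal leaves components of radius $O(\varepsilon^{-1}\log(m+2))$.

## 4 Private Links

A *detour at $v$* is a path in $G-v$ between two neighbors of $v$.

**Definition 2 (Private Links).** A system of $(\mathsf d,\mathsf c)$-private links consists of an ordering of $\Gamma(v)$ for every $v$, and a detour at $v$ between every two consecutive neighbors. Each detour has at most $\mathsf d$ edges, and each edge lies on at most $\mathsf c$ detours in total.

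**Lemma 1.** *Every 2-vertex connected graph has $(\widetilde O(D\Delta),\widetilde O(D))$-private links.*

*Proof.* Order $\Gamma(v)$ by a depth-first traversal of the tree $T(v)$ of Fact 1. The tree paths between consecutive neighbors use each edge of $T(v)$ at most twice. ∎

For the rest of this section, $G$ is 3-vertex connected and $T$ is a BFS tree of $G$. Given $F\subseteq E$, call a detour *$F$-good* if it avoids $F$ and has at most $g$ edges outside $T$. The value $g=O(\log n)$ is fixed in the next proof. Let $\kappa_v$ be the number of classes of $\Gamma(v)$ under the equivalence relation generated by the $F$-good detours at $v$.

**Lemma 2.** *For every $F\subseteq E$ we have $\sum_v(\kappa_v-1)\le34|F|$.*

*Proof.* We split nodes according to their classes, an idea taken from [PY19a]. Replace each $v$ by a path on $\kappa_v$ copies, one for each class. Attach each original edge $vu$ to the copy of $v$ for the class of $u$, and similarly at $u$. Call the resulting graph $G'$, and let $Z$ be the set of new edges. Then $|Z|=\sum_v(\kappa_v-1)$, and $T\cup Z$ is a spanning tree of $G'$.

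**Cycles through $Z$.** We claim that no cycle of $G'$ through an edge of $Z$ avoids $F$ and has at most $g$ edges outside $T\cup Z$. Such a cycle contains two copies of some node $v$. Since the copies of $v$ induce a path, the cycle also leaves them. A maximal segment outside them runs between two different copies. Its projection to $G$ contains an $F$-good detour between two different classes, a contradiction.

**Small Cuts.** We claim that $G'$ has the following property.

$(*)$ *The graph is connected and bridgeless, and every cut with two edges has a side with at most two nodes.*

Consider a cut with at most two edges. Delete from $G$ the original edges of the cut, together with the set $X$ of nodes whose new edges are in the cut. At most two elements are deleted, so the rest of $G$ is connected. Hence one side $A$ of the cut consists only of copies of nodes of $X$, and $X\neq\emptyset$. Every node of $A$ has an original edge.

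If $|X|=1$, all these original edges are in the cut. So $|A|=1$ and the cut has two edges. If $|X|=2$, the cut consists of two new edges. The only possible original edge at $A$ is then the one joining the two nodes of $X$, so $|A|\le2$. This proves $(*)$. Note that contracting edges preserves $(*)$.

**Sparsification.** Contract the edges of $T\setminus F$ in $G'$. This gives a multigraph $M$ with $z\le|Z|+|F|+1$ nodes. As in [NI92], choose three forests in $M$, each maximal among the edges not chosen before. Let $M_1$ consist of these forests and of $Z$. If a cut of $M$ has an edge outside $M_1$, then all three forests cross it. So $M_1$ satisfies $(*)$, and it has at most $4z$ edges.

Delete $F$ from $M_1$, and apply Fact 5 with $\varepsilon=1/400$. Call the result $M_2$. The total number of deleted edges is $f\le|F|+z/100$. An edge of $M_2$ that is not a bridge lies on a fundamental cycle of a BFS tree of its component. Such a cycle has length $O(\log n)$, and we take $g$ to be this bound. Adding paths of $T\setminus F$ lifts it to a cycle of $G'$. By the first claim, every edge of $Z$ that survives in $M_2$ is therefore a bridge of $M_2$.

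**Counting.** Contract all edges of $M_2$ outside $Z$, obtaining a forest $\Phi$. Together with the $f$ deleted edges, $\Phi$ is a contraction of $M_1$, and this graph satisfies $(*)$.

Call a node *special* if it touches a deleted edge or has degree at least three in $\Phi$. By $(*)$, every leaf of $\Phi$ touches a deleted edge. So there are at most $4f$ special nodes, and the edges of $\Phi$ split into at most $4f$ paths with no special interior node. Each path has at most five interior nodes, since otherwise its first three would violate $(*)$. Therefore
$$|Z|\le f+24f\le25|F|+\tfrac14\big(|Z|+|F|+1\big).$$
As $|Z|$ is an integer, this gives $|Z|\le34|F|$. ∎

A *connector* chooses, for every $v$, a set of detours at $v$ whose endpoint pairs form a spanning tree on $\Gamma(v)$. Each of its detours must have at most $g+2D(g+1)=O(D\log n)$ edges. Every $F$-good detour meets this bound.

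**Lemma 3.** *For all nonnegative edge weights of total weight 1, there is a connector whose detours have total weight $O(\log^2n)$.*

*Proof.* Let $\delta(u)$ be the weight of the path in $T$ from the root to $u$, and fix a scale $L>0$. Select the tree edge from $u$ to its child $u'$ if $(\delta(u),\delta(u')]$ meets $\theta+L\mathbb Z$. Averaging over $\theta\in[0,L)$ shows that some $\theta$ selects at most $1/L$ edges. Let $F_L$ consist of these edges and of all edges of weight greater than $L$.

Then $|F_L|\le2/L$, and every path in $T\setminus F_L$ has weight at most $2L$. Thus an $F_L$-good detour has weight $O(gL)$.

Go through the powers of two from $L=\Theta(n^{-2})$ up to $L=4$. At scale $L$, keep adding $F_L$-good detours that join two current components of some $\Gamma(v)$. The first scale adds at most $n^2$ detours. By Lemma 2, at most $68/L$ detours are missing after scale $L$. So every scale adds weight $O(g)$. Finally, $F_4=\emptyset$, so nothing is missing at the end. ∎

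**Proof of Theorem 4.** By Lemma 3 and the minimax theorem, there is a distribution on connectors under which every edge lies on $O(\log^2n)$ detours in expectation. Let $\pi_{v,P}$ be the probability that $P$ is chosen as a detour at $v$. In each of $O(\log n)$ phases, sample every pair $(v,P)$ independently with probability $\pi_{v,P}$.

Suppose $\Gamma(v)$ has $j\ge2$ components before a phase. The detours leaving a given component have total probability at least 1. So the component is merged with probability at least $1-1/e$, and $j$ drops by at least $j/4$ in expectation. Hence, with high probability, every $\Gamma(v)$ is connected at the end. By the Chernoff bound, with high probability every edge lies on $O(\log^3n)$ sampled detours. Fix such an outcome, and a spanning tree of sampled detours on each $\Gamma(v)$.

We order $\Gamma(v)$ as in [Sek60]. Walk around its tree, listing each node of even depth at its first visit and each node of odd depth at its last visit. Every step from odd to even depth lists a node at one of its ends. Consecutive nodes in the list are thus at most three steps apart. Concatenate the corresponding detours and shorten the result to a path. Each sampled detour is used at most twice. ∎

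## 5 Secure Simulation

### 5.1 A Machine on the Edges

Fix $(\mathsf d,\mathsf c)$-private links. Define a graph $G^*$ whose vertices, called *cells*, are the edges of $G$. The cells $va$ and $va'$ are adjacent if $a,a'$ are consecutive in the ordering of $\Gamma(v)$. The cells at $v$ form a path, called the *cloud* of $v$. Each cell lies in two clouds, and $G^*$ is connected and has maximum degree at most 4.

Each cell has write-once registers that hold single bits. In one *step*, every cell may execute one of the following instructions:

- apply a Boolean gate to its registers;
- toss a fair coin into a register;
- copy a register to an adjacent cell;
- store a bit supplied by one of its endpoints;
- reveal a register to one of its endpoints.

A *program* is a fixed schedule of instructions. A node computes the bits it supplies from its input and from the bits revealed to it. An execution of a program in $G$ is *faithful* if the view of each node can be sampled from its input and the bits revealed to it, with the correct joint distribution with the contents of all registers.

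**Lemma 4.** *A program with $K$ steps has a faithful execution in $O(\mathsf d+\mathsf cK)$ rounds.*

*Proof.* Let $a,a'$ be consecutive neighbors of $v$. We give them a private channel in the standard way [DDWY93]. A fresh one-time pad travels along their detour, and the padded message travels through $v$. Any node other than $a,a'$ sees at most one of the two. What it sees is uniform and independent of the messages and of the other pads. So $v,a,a'$ have pairwise private channels.

Represent each register by two bits, one at each endpoint of its cell, whose XOR is its value. Every instruction is a functionality of constant size for such a triple $v,a,a'$. We require it to return a fresh random sharing of the register it writes, and we implement it by Fact 4. Since the schedule is fixed, simultaneous calls can be regarded as sequential.

With ideal calls, a node receives its revealed bits and at most one share of each register. These shares are uniform and independent of each other and of all register contents. So the execution is faithful.

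Each edge belongs to at most four triples. A step therefore takes $O(1)$ rounds and uses $O(1)$ pad bits per detour. By Fact 3, all pads can be delivered beforehand in $O(\mathsf d+\mathsf cK)$ rounds. ∎

In all our programs, a simulated message between $u$ and $v$ is placed in the cell $uv$.

**Lemma 5.** *Every $r$-round algorithm with work $t$ can be simulated with perfect privacy in $O(\mathsf d+\mathsf crt)$ rounds.*

*Proof.* Keep the state of $v$ in one cell of its cloud, where $v$ supplies its input. In each round, move the incoming messages along the cloud to this cell, evaluate the circuit, and move the outgoing messages to their cells. This takes $O(b\Delta+t)=O(t)$ steps. Only $y_v$ is revealed to $v$, so Lemma 4 gives the claim. ∎

Lemma 5 and Theorem 4 prove **Theorem 3**. We now turn to Theorem 1.

### 5.2 Computing on a Cycle

Let $C$ be a cycle of $G$ of length $\lambda$. In a *cycle step* of $C$, each cell on $C$ may apply a gate, toss a fair coin, or toss a *rare coin*. A rare coin equals 1 with probability exactly $2^{-j}$, for a public $j$ with $1\le j<\lambda$.

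**Lemma 6.** *Consider a family of cycles in which every edge appears $\widetilde O(1)$ times. All cycles can faithfully execute cycle steps at the same time, where a cycle of length $\lambda$ spends $\widetilde O(\lambda)$ rounds per cycle step.*

*Proof.* By time-sharing the edges, it suffices to treat one cycle. For three consecutive nodes $a,v,a'$ of $C$, the path $C-v$ is a detour. So the proof of Lemma 4 lets all cells of $C$ execute one instruction other than a copy in $O(\lambda)$ rounds, using only the edges of $C$.

For a rare coin, write $C=(z_1,\dots,z_\lambda)$, where the cell is $z_\lambda z_1$. We compute modulo a power of two in $(n,2n]$. The nodes $z_1,\dots,z_{j+1}$ pick fair bits $s_1,\dots,s_{j+1}$, and $z_1$ picks a uniform mask $\mu$. A running sum starts at $\mu$ and travels along $z_1,z_2,\dots,z_\lambda$, and each node that picked a bit adds it.

Next, $z_1$ supplies $\mu$ to the cell, and $z_\lambda$ supplies the final sum. The cell subtracts and tests whether $\sum_is_i\in\{0,j+1\}$. This event has probability $2^{-j}$. The intermediate registers are never used again.

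The value that a node sees before adding its bit is uniform and independent of $(s_1,\dots,s_{j+1})$. Its own bit is independent of the event that all bits are equal. So its view is independent of the coin. All cells of $C$ can do this in parallel in $\widetilde O(\lambda)$ rounds. ∎

### 5.3 Replacing Coins by a Short Seed

A *$(B,Q)$-seed* is the list of positions of the first $Q$ ones in a uniformly random $B$-bit string. Missing entries are set to $B+1$. A seed has $Q\lceil\log(B+1)\rceil$ bits. The next lemma adapts the interval method for exact sampling [KY76, HH97].

**Lemma 7.** *Consider a procedure that uses $B$ fair coins and, in a fixed order, receives some bits and emits $Q$ bits. There is a second procedure, with the same order of receptions and emissions, whose only randomness is a $(B,Q)$-seed. For every fixed sequence of received bits, the two procedures emit identically distributed sequences.*

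*Proof.* To each history $h$ of received and emitted bits we assign an interval $I(h)$ of integers. Its length is the number of coin strings consistent with $h$. The empty history gets $[0,2^B)$. Receiving a bit leaves the interval unchanged. Emitting a bit splits $I(h)$ into a left part $I(h0)$ and a right part $I(h1)$.

Draw a uniform $U\in[0,2^B)$, and always emit the bit whose interval contains $U$. This gives the correct distribution. Each decision is either forced, or is a comparison of $U$ with a $B$-bit threshold $\theta$ determined by the history.

We generate $U$ lazily from a uniform string $\xi\in\{0,1\}^B$, starting with the most significant bit. If the known prefix of $U$ is not a prefix of $\theta$, the comparison is already decided. Otherwise, extend the prefix by setting $U_i=\theta_i\oplus\xi_i$, up to and including the next one in $\xi$, or to the end if there is none. This decides the comparison. Bits that are never needed are set to $U_i=\xi_i$.

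For fixed received bits, each $U_i$ is the XOR of $\xi_i$ with a function of $\xi_1,\dots,\xi_{i-1}$. So $U$ is uniform. Each comparison uses at most one new one of $\xi$, so the seed determines all decisions. ∎

**Lemma 8.** *For $B,Q\le\mathrm{poly}(n)$, a cell on a cycle of length $\lambda$ can sample a $(B,Q)$-seed in $\widetilde O(Q+B/\lambda)$ cycle steps.*

*Proof.* Let $k=\lambda-1$. Parse an infinite uniform bit string into blocks from the set
$$\{1,\ 01,\ \dots,\ 0^{k-1}1,\ 0^k\}.$$
The blocks are independent, and each possible block of length $a$ has probability $2^{-a}$. We first show how to sample the index of one block in $\widetilde O(1)$ cycle steps.

Toss one rare coin of probability $2^{-2^i}$ for each $2^i\le k$. Given a secret $u\in\{0,\dots,k\}$, take the AND of the coins selected by the binary digits of $u$. The result is 1 with probability $2^{-u}$.

Choose $\kappa$ with $2k\le2^\kappa<4k$. The $k$ blocks other than "1" have total probability $1/2$. To each of them, in order of length $a$, allot the next $\lceil2^{\kappa-a}\rceil$ elements of $\{1,\dots,2^\kappa\}$. This uses at most $2^{\kappa-1}+k\le2^\kappa$ elements.

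Draw a uniform element. If it is allotted to a block of length $a$, output that block with probability $2^{-\max(0,a-\kappa)}$. In all other cases output "1". Every block other than "1" is output with exactly its probability, and hence so is "1". Only $O(\log k)$ blocks receive more than one element, so the circuit has polylogarithmic size.

Now sample $Q+\lceil B/k\rceil$ blocks. They contain $Q$ ones or cover the first $B$ positions. Compute the position of each one by prefix sums. Use the value $B+1$ for a block $0^k$ and for a position beyond $B$. Finally, sort with a sorting network [Bat68] and keep the $Q$ smallest values. ∎

### 5.4 Committees

As in the basic short cycle decomposition [CGP+18], fix a maximal family of edge-disjoint cycles of length at most $2\lceil\log n\rceil$. Call a node *heavy* if it lies on one of these cycles, and *light* otherwise. Let $E_0$ be the set of edges outside the family. It contains all edges of the light nodes.

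A graph of minimum degree 3 on at most $n$ nodes has a cycle of length at most $2\lceil\log n\rceil$. So every subgraph of $(V,E_0)$ has a node of degree at most 2. By repeatedly removing such nodes, we assign each edge of $E_0$ to an endpoint, with at most two edges per node. In particular, $|E_0|\le2n$.

A *committee of size $N$* is a subtree of $G^*$ together with $N$ distinct nodes of $G$, called its *servers*. Each server is attached to a cell of the subtree of which it is an endpoint.

**Lemma 9.** *Let $\Delta\le N\le n$. There are committees of size $N$, and an assignment of each light node to a committee, such that:*

1. *each subtree has diameter $O(N)$, and each edge of $G^*$ lies in at most two subtrees;*
2. *the committee of a light node contains a cell of its cloud;*
3. *the degrees of the nodes assigned to any one committee sum to $O(N\log n)$.*

*Proof.* Every node places exactly two tokens in its cloud, so that each edge of $E_0$ assigned to it gets a token.

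We claim that every ball of radius $5N$ in $G^*$ holds at least $2N$ tokens. Let $v$ be an endpoint of its center, and let $W$ consist of $N$ nodes closest to $v$ in $G$. For $u\in W$, take a shortest path $v=u_0,\dots,u_j=u$. All neighbors of $u_0,\dots,u_{j-2}$ are in $W$, and a node is adjacent to at most three nodes of a shortest path. Hence
$$\sum_{i=0}^j\deg(u_i)\le3N+2\Delta\le5N.$$
Consecutive clouds along the path share a cell. So the ball contains the whole cloud of $u$, which proves the claim.

Choose a maximal set of cells at pairwise distance greater than $10N$, and grow a BFS forest of $G^*$ from it. Each tree has depth at most $10N$ and contains the ball of radius $5N$ around its root. List its tokens along a walk around the tree, and cut the list into runs of between $2N$ and $4N$ tokens.

The part of the walk that covers a run is the subtree of a committee. The run has at least $N$ distinct token owners, and we take $N$ of them as servers. This gives (1).

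Designate one token on each edge of $E_0$. Each light node independently picks a uniformly random incident edge, and joins the committee of its designated token. This gives (2). The expected degree sum of a committee is at most $8N$, and each node contributes at most $\Delta\le N$. By the Chernoff bound, some assignment satisfies (3). ∎

A committee supports two operations, which implement the scheme of [BF90, BFKR90]. Let $\mathbb F$ be a field of characteristic 2 with $n<|\mathbb F|\le2n$. Fix distinct nonzero $\alpha_1,\dots,\alpha_N\in\mathbb F$, and a root cell of the subtree.

**Loading a bit $z$ held at the root.** The root draws a fresh uniform $\rho\in\mathbb F$ and copies $(z,\rho)$ to the whole subtree. The cell of the $j$-th server computes $z+\alpha_j\rho$ and reveals it to that server.

**Evaluating a public Boolean function $\varphi$ on fewer than $N$ loaded bits.** Let $\hat\varphi$ be the multilinear extension of $\varphi$ over $\mathbb F$. Let $\mathbf z$ and $\boldsymbol\rho$ be the vectors of the loaded bits and their masks. The polynomial $\alpha\mapsto\hat\varphi(\mathbf z+\alpha\boldsymbol\rho)$ has degree less than $N$. Therefore
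$$\varphi(\mathbf z)=\sum_{j=1}^N\gamma_j\,\hat\varphi(\mathbf z+\alpha_j\boldsymbol\rho)$$
for fixed Lagrange coefficients $\gamma_j$. The $j$-th server computes the $j$-th term locally and supplies it to its cell. The cells add the terms along the subtree, so the result appears in a register of the root.

A loaded bit can be used in any number of evaluations. By Lemma 9(1) and pipelining, all committees together can perform $K$ loads each, followed by $K$ evaluations each, in $\widetilde O(K+N)$ steps.

### 5.5 The Final Algorithm

We now prove Theorem 1, using the links of Lemma 1.

**Epochs.** For a light node $v$, let $\tau_v$ be the power of two with $S\le\tau_vb\deg(v)<2S$. Divide the rounds into *epochs* of $\tau_v$ rounds, the last of which may be shorter.

During an epoch, $v$ is a procedure as in Lemma 7. It receives its starting state, receives and emits messages round by round, and emits its final state. In the first epoch it receives $x_v$ in place of a state. In the last epoch it emits $y_v$ in place of a state.

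The procedure receives at most $3S$ bits, emits $Q\le3S$ bits, and uses $B\le tS$ coins. We replace it by the procedure of Lemma 7. Each emitted bit then becomes a public function of the seed and of the bits received so far. The number of its arguments is less than
$$N:=3S\big(1+\lceil\log(tS+1)\rceil\big)+1=\widetilde O(\Delta).$$

**The Program for $N\le n$.** Take the committees of Lemma 9. The *home* of a heavy node is a cell of its cloud that lies on one of the short cycles.

1. Each light node $v$ chooses a cycle through $v$ from Fact 2, and a cell of its cloud on that cycle. This cell samples the seeds of all epochs of $v$ by Lemma 8.
2. Each node supplies its input. The input of a heavy node is stored at its home. The input and the first seed of a light node are loaded into its committee.
3. For $i=1,\dots,r$:
   - For each heavy node, move its incoming messages to its home and evaluate its circuit there by cycle steps. Move the outgoing messages to their cells.
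   - For each light node, load its incoming messages, evaluate its outgoing messages, and move them to their cells.
   - If $i<r$, then for each light node $v$ with $\tau_v\mid i$, evaluate its state. Load this state together with the next seed.
4. Evaluate the outputs of the light nodes. Move each $y_v$ to the cloud of $v$ and reveal it to $v$.

The bits of a light node travel to and from the root of its committee through its cloud and the subtree, which meet by Lemma 9(2).

**The Program for $N>n$.** Here there are too few servers, but $n=\widetilde O(\Delta)$. Let $u$ be a node of degree $\Delta$, and let $q=\lfloor\Delta/2\rfloor$. Pair up $2q$ neighbors of $u$ so that the total length of the paths joining the pairs in a spanning tree of $G-u$ is minimum. These paths are edge-disjoint, since two pairs that share an edge could be paired again more cheaply.

At least $q/2$ of the paths have length at most $2n/q$. Closing them through $u$ gives $\Omega(\Delta)$ edge-disjoint cycles of length $\widetilde O(1)$. Give each light node a home on one of these cycles, with $\widetilde O(1)$ nodes per cycle. Then treat every node as a heavy node above, moving the bits of light nodes along shortest paths of $G^*$.

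**Correctness.** The probability of any full record of messages, epoch states and outputs is a product with one factor for each procedure. The factor is the probability that the procedure emits its recorded bits when it is fed its recorded bits. Lemma 7 preserves every factor, and the committees evaluate their functions exactly. So the outputs have the same joint distribution as in the original algorithm. For $N>n$, the original circuits are evaluated directly.

**Security.** Besides its output, the only values revealed to a node have the form $z+\alpha_j\rho$. The servers of a committee are distinct, so a node sees at most one such value for each mask $\rho$.

The loaded bits and all outputs are determined by the inputs, the seeds and the coins of the simulated circuits. They do not depend on the masks. Since $\alpha_j\ne0$, the masked values seen by a node are uniform and independent, even conditioned on all outputs. The simulator draws them at random, and then applies the samplers of Lemmas 4 and 6.

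**Round Complexity.** Suppose first that $N\le n$. A light node $v$ has at most $r/\tau_v$ epoch boundaries, and $S\le\tau_vb\deg(v)$. Summing over its epochs gives
$$\sum Q=\widetilde O\big((r+\ell)\deg(v)\big),\qquad\sum B\le rt.$$
Its cycle has length $\lambda=\widetilde O(D)$, and each cell serves at most two nodes. By Lemmas 6 and 8, Step 1 takes
$$\widetilde O\Big(\lambda\sum Q+\sum B\Big)=\widetilde O\big((r+\ell)D\Delta+rt\big)$$
rounds. The circuits of the heavy nodes take $O(rt)$ cycle steps on cycles of logarithmic length, which is $\widetilde O(rt)$ rounds.

It remains to count the ordinary steps. In each simulated round, a cloud carries $\widetilde O(\Delta)$ bits of its own node, which takes $\widetilde O(\Delta)$ steps. For the committees we use Lemma 9(3).

- Steps 2 and 4 handle $\widetilde O((r+\ell)\deg(v))$ bits for each light node $v$. They take $\widetilde O((r+\ell)N)$ steps.
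- The messages of one round have $O(b\deg(v))$ bits for each $v$. They take $\widetilde O(N)$ steps.
- Let $\nu_i$ be the largest power of two that divides $i$ and is at most $S$. If $\tau_v\mid i$, then the state and the next seed of $v$ have $\widetilde O(S)=\widetilde O(\nu_i\deg(v))$ bits. So the epoch boundaries in round $i$ take $\widetilde O(\nu_iN)$ steps. Moreover, $\sum_{i\le r}\nu_i\le r(1+\log S)$.

In total there are $\widetilde O((r+\ell)\Delta)$ ordinary steps.

Now suppose that $N>n$. The cycle steps again take $\widetilde O(rt)$ rounds. The degrees of all light nodes sum to at most $4n=\widetilde O(\Delta)$. The diameter of $G^*$ is $O(n)$, because the degrees along a shortest path of $G$ sum to at most $3n$. By Fact 3, there are again $\widetilde O((r+\ell)\Delta)$ ordinary steps.

In both cases, Lemmas 1 and 4 execute these steps in $\widetilde O((r+\ell)D\Delta)$ rounds. The diameter entered only through Facts 1 and 2, so it can be replaced by $\mathrm{OPT}(G)$. This proves Theorem 1. ∎

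## 6 Lower Bounds

We give two algorithms on the same graph, one for each term of Theorem 2. We may assume that the randomness of a node has finite range, since it only selects one of finitely many deterministic strategies.

### 6.1 The Cost of Forwarding

Consider parties $P_1,\dots,P_K$ on a ring, which communicate only with their two neighbors. Let $W_j$ be the input and randomness of $P_j$, and assume that the $W_j$ are independent. Let $M_j$ be the transcript between $P_j$ and $P_{j+1}$, with indices taken cyclically. Write $V_j=(W_j,M_{j-1},M_j)$. Below, $H$ denotes entropy and $I$ denotes mutual information.

**Lemma 10.**
$$\sum_{j=1}^{K-1}\Big(I(V_1,\dots,V_j\,;V_{j+1})-H(M_j)\Big)\le H(M_K),$$
*and every summand is nonnegative.*

*Proof.* Order all messages by round, breaking ties in a fixed way, and expand $H(V_j)$ by the chain rule. Given $W_j$ and its earlier messages, a message sent by $P_j$ contributes zero. A message that it receives contributes at most its entropy given the earlier messages between the same two parties. Every message is received once, so
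$$\sum_{j=1}^KH(V_j)\le\sum_{j=1}^KH(W_j)+\sum_{j=1}^KH(M_j).$$
The $W_j$ are independent and determine all views. Hence
$$\sum_{j=1}^KH(W_j)=H(V_1,\dots,V_K)=\sum_{j=1}^KH(V_j)-\sum_{j=1}^{K-1}I(V_1,\dots,V_j\,;V_{j+1}).$$
Combining the two gives the inequality. Each summand is nonnegative because $M_j$ is part of both $V_j$ and $V_{j+1}$. ∎

**The Graph.** A *strand* consists of two copies, left and right, of a complete binary tree with $p=\Theta(r)$ nodes. Each node is joined by an edge to its twin in the other copy.

Take *hubs* $h_0,\dots,h_k$ and the edge $h_kh_0$. For $i=1,\dots,k$, add a group $A_i$ of $q$ strands. Join the left root of each of these strands to $h_{i-1}$, and its right root to $h_i$.

The graph is built from a cycle by repeatedly adding paths of length three between distinct nodes, so it is 2-vertex connected. It has $n=\Theta(kqr)$ nodes, $O(n)$ edges, maximum degree $2q$ and diameter $\Theta(k+\log r)$.

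**The Algorithm.** For $i<k$, each node in a right tree of $A_i$ has a $b$-bit input. This input must be output by the corresponding node in the left tree of the corresponding strand of $A_{i+1}$. The hubs have no input and no output.

The words go up the right tree, through $h_i$, and down the left tree. We time them to reach the root in distinct rounds, so no two words ever compete for an edge. This takes $O(r)$ rounds and has work $\widetilde O(\Delta)$.

**Lemma 11.** *Every perfectly private simulation of this algorithm takes $\Omega(kqr)$ rounds.*

*Proof.* Choose the inputs uniformly, and apply Lemma 10 to the parties $h_0,A_1,h_1,\dots,A_k,h_k$. Then $M_K$ is the transcript of the single edge $h_kh_0$. If the simulation takes $R$ rounds, then $H(M_K)=O(Rb)$.

Let $X_i$ be the inputs of $A_i$, where $1\le i<k$, and let $P_j=h_i$. The pair $(M_j,X_i)$ is determined by $V_1,\dots,V_j$. By correctness it is also determined by $V_{j+1}$. By privacy, the view of $h_i$ is independent of $X_i$, and this view includes $M_j$. So the $j$-th summand is at least
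$$H(M_j,X_i)-H(M_j)=H(X_i)=qpb.$$
Summing over $i$ gives $(k-1)qpb\le O(Rb)$. ∎

### 6.2 The Cost of Local Work

In the second algorithm, every node $v$ has a one-bit input and a designated neighbor $v'$. For $r$ rounds it tosses $t$ coins per round, and keeps only the AND $\beta_v$ of all $B=rt$ coins. It learns $x_{v'}$ and outputs $y_v=x_{v'}\oplus\beta_v$. This takes $O(r)$ rounds and has work $\widetilde O(t)$.

**Lemma 12.** *On any connected graph with $O(n)$ edges, every perfectly private simulation of this algorithm takes $\Omega(rt/\log n)$ rounds.*

*Proof.* Suppose the simulation takes $R$ rounds. Clearly $R\ge1$. The transcript $\sigma_v$ on the edges of $v$ takes at most $2^{c_v}$ values, where $c_v=O(Rb\deg(v))$. Let $\mu_v$ be its distribution under $\mathrm{Sim}_v(0,1)$.

Let $\phi_v(\sigma_v)$ be the probability, over the coins of $v$ alone, of the following event: on input 0, when fed the incoming messages of $\sigma_v$, the node sends the outgoing messages of $\sigma_v$ and outputs 1.

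On an input with $x_v=0$ and $x_{v'}=1$, we have $y_v=1$ with probability at least $1/2$. By privacy, $v$ then has transcript $\sigma_v$ and output 1 with probability at least $\mu_v(\sigma_v)/2$. Hence
$$\phi_v(\sigma_v)\ge\mu_v(\sigma_v)/2.$$

Now take the all-zero input, and condition on the event that all outputs are 1. This event has probability $2^{-nB}$. By Definition 1, each $\sigma_v$ has conditional distribution $\mu_v$. So $\mu_v(\sigma_v)<2^{-c_v}/n$ holds with conditional probability less than $1/n$.

By a union bound, some global transcript satisfies $\mu_v(\sigma_v)\ge2^{-c_v}/n$ for all $v$. The nodes have independent coins, so this transcript occurs together with all outputs 1 with probability $\prod_v\phi_v(\sigma_v)$. Therefore
$$2^{-nB}\ge\prod_v\frac{2^{-c_v}}{2n}.$$
Since $\sum_vc_v=O(nRb)$, we get $B=O(R\log n)$. ∎

**Proof of Theorem 2.** Use the graph of Section 6.1, with whichever of the two algorithms gives the larger bound. This bound is $\Omega(rk\Delta+rt/\log n)$, and $k=\widetilde\Omega(D)$. ∎

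**Remark 1 (The Weaker Definition).** For $r\ge D$, the bound of Lemma 12 also holds under the definition of [PY19a]. Let all nodes output the same bit $\big(\bigoplus_vx_v\big)\oplus\big(\bigwedge_v\beta_v\big)$, computed over a BFS tree. Comparing an input of even parity with one of odd parity shows that $\mathrm{Sim}_v(0,y)$ always produces a view whose output is $y$. So, conditioned on the common output being 1, the transcript of a node with input 0 has distribution $\mu_v$. The rest of the proof is unchanged.

**Remark 2 (Theorem 3 Is Tight).** Lemma 12 applies to all sparse 3-vertex connected graphs, so the term $rt$ is needed.

For the term $D$, take the Cartesian product of a triangle and a path of length $k$, and add a node $v$ adjacent to the six end nodes. This graph is 3-vertex connected and has diameter $\Theta(k)$. Consider forwarding a random bit through $v$ from one end to the other. In fewer than $k/2-2$ rounds, the middle edges cannot affect $v$ or its neighbors, so we may silence them. Then $v$ is a cut vertex, and the two sides are independent given its view. Since both sides know the bit, the view of $v$ determines it. So privacy requires $\Omega(D)$ rounds.
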